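\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\Mi}{M_{\rm irr}}
\newcommand{\Mb}{\bar M}

\begin{document}

\title{GW190521 and the area theorem: \\ black-hole spins exclude a free complex vector boson of $8.7\times10^{-13}$ eV}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gravitational-wave event GW190521 has been interpreted as a collision of two Proca stars made of a free complex vector boson of mass $\mu_V\simeq 8.7\times10^{-13}$~eV. Black-hole spins exclude real bosons of this mass. The complex boson has been argued to escape, because its superradiant cloud need not radiate away and has a poorly known non-linear evolution. We show that this evolution does not have to be known. An isolated black hole that has had time to complete the first superradiant stage obeys the sharp bound $\mu_V\geq E_{\rm rot}/(\Mi^2+E_{\rm rot}^2)$, where $\Mi$ and $E_{\rm rot}$ are its present irreducible mass and rotational energy, even if it has since swallowed its whole cloud. With the published spin of Cygnus X-1, and allowing for accretion, this excludes $10^{-13}\,{\rm eV}\leq\mu_V\leq1.6\times10^{-12}$~eV. It thereby rules out the collapse of bound Proca-star binaries of $185$--$350\,M_\odot$, for any orbit, mass ratio and relative phase. A second inequality gives the kinetic energy that unbound bosons must carry into a horizon to restore its spin. It provides a test independent of X-ray data: the primary of GW241011 would have needed about $0.45\,M_\odot$, five times the binding energy of the binary when it entered the detector band.
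\end{abstract}

\maketitle

{\it \textbf{Introduction.}} Gravitational-wave (GW) detectors now observe black holes (BHs) so heavy that little more than their final merger falls within the sensitive band. The first example was GW190521, which left a remnant of $142^{+28}_{-16}\,M_\odot$ if its source was a quasi-circular binary BH \cite{GW190521}. Such short signals say little about the colliding objects, and leave room for exotic alternatives.

Calder\'on Bustillo {\it et al.} \cite{CB21} showed that GW190521 is fitted slightly better by a head-on collision of two Proca stars (PSs), the self-gravitating solitons of a free complex vector field \cite{Brito16}. They inferred a total mass of $231^{+13}_{-17}\,M_\odot$ and a boson mass $\mu_V=8.72^{+0.73}_{-0.82}\times10^{-13}$~eV. A later study with 759 simulations \cite{CB23} found $\mu_V=8.69^{+0.61}_{-0.75}\times10^{-13}$~eV and a Bayes factor of $3.0$ in favour of PSs, and obtained a compatible boson mass from GW200220. Simulations have since been extended to other relative phases and to eccentric orbits \cite{Phase,Palloni}.

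The same boson would also act on every spinning BH. If the angular velocity $\Omega_H$ of the horizon exceeds $\mu_V$, the superradiant instability transfers spin to a boson cloud \cite{BCP}. A real cloud then decays into GWs, so that the loss is permanent. On this basis, real vectors have been excluded in the ranges $5\times10^{-14}$--$2\times10^{-11}$~eV by X-ray binaries \cite{BLT} (see also \cite{Cardoso18}), $[0.11,18]\times10^{-13}$~eV by GW231123 and GW190517 \cite{Aswathi25}, and $[0.1,5.3]\times10^{-12}$~eV by GW241011 \cite{GW241011}. Refs.~\cite{LVK26,Review} give the most recent results.

Ref.~\cite{CB21} pointed out that this argument is incomplete for a complex field. A complex cloud can be stationary, forming a BH with synchronised hair \cite{HRR,EP}. The spin then stays close to the hole. Hairy BHs are in turn unstable \cite{GS,DHR}, with a non-linear development that was judged too uncertain to give a constraint. Clouds can indeed be reabsorbed, through the growth of other modes \cite{Ficarra} or the tide of a companion \cite{BCPorto}. It has been argued that the infalling modes mostly carry non-positive angular momentum \cite{Ng}, and a single mode is known to drive the hole back to its threshold \cite{Hui}. These arguments, however, rely on particular cloud dynamics.

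Here we derive two inequalities that hold for any such dynamics, and use them to decide the PS interpretation of GW190521. The main idea is that superradiance is irreversible: it creates horizon area, which the cloud cannot remove by falling back. The closest earlier work is the thermodynamic description of hairy BHs in \cite{HR17,HRS}, which shows that they have more area than the Kerr BHs they grow from and bounds the energy {\it extracted}. We bound the spin that can be {\it returned}. All results are analytic and are evaluated with published masses and spins. The derivations are given in the Supplementary Material. We set $G=c=\hbar=1$, so that $\mu_V M_\odot=\mu_V/(1.336\times10^{-10}\,{\rm eV})$.\\

{\it \textbf{Results.}} Consider a BH observed with mass $M$ and dimensionless spin $\chi$. Its irreducible mass \cite{Christodoulou} is
\begin{equation}
\Mi=M\sqrt{\tfrac12\left(1+\sqrt{1-\chi^2}\right)} .
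\end{equation}
We make three assumptions.

(a) The hole was born as a Kerr BH of some mass $M_0$, with any spin. If it was born with $\Omega_H>\mu_V$, the growth of bound modes lowered $\Omega_H$ to $\mu_V$. We call this the {\it first stage}. It has been simulated in full general relativity for the complex Proca field itself \cite{EP}. For the BHs used below and $\mu_V\simeq8.7\times10^{-13}$~eV, it lasts a few days at most.

(b) The horizon area never decreases \cite{Hawking}, and energy is conserved. Thus $M\leq M_0+\Delta M$, where $\Delta M$ is the energy supplied from outside, {\it e.g.}, by accreted gas.

(c) The measured $M$ and $\chi$ are those of a Kerr horizon. At the above boson mass, a bound cloud changes the Newtonian potential of these BHs by less than $0.01$, whatever its state.

Nothing is assumed about the geometry or the field between the end of the first stage and the observation. Writing $\Mb=M-\Delta M$, we find
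\begin{equation}
\mu_V\;\geq\;\mu_A\equiv\frac{\Mb-\Mi}{\Mi^2+(\Mb-\Mi)^2}\, .
\label{eq:area}
\end{equation}
We refer to this as the {\it area bound}. For $\Delta M=0$ the numerator is the rotational energy of the hole. The bound is sharp: it is reached by a hole that is born extremal, emits its cloud at frequency $\mu_V$, and takes all of its energy back reversibly. For $\mu_VM\ll1$ it reads $\chi\lesssim\sqrt{8\mu_VM}$. The usual condition $\chi\lesssim4\mu_VM$ is stronger, but presumes that no spin is returned.

Our second result measures the cost of violating that usual condition. Suppose that the horizon remains close to Kerr after the first stage, while the cloud evolves arbitrarily. Let $\Delta M$ now count the energy that the horizon absorbs in forms other than bosons. Let $W$ be the total kinetic energy, $\omega-\mu_V$ per particle of frequency $\omega$, of the {\it unbound} bosons that it absorbs. Define the angles $\bar\theta$ and $\theta_\mu$ by $\cos\bar\theta=\Mi/\Mb$ and $\sin\theta_\mu=2\mu_V\Mi$. Whenever $\bar\theta>\theta_\mu$,
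\begin{equation}
W\;\geq\;\Mb\left[1-\cos(\bar\theta-\theta_\mu)\right].
\label{eq:flux}
\end{equation}
Equivalently, this {\it flux bound} states that
\begin{equation}
\mu_V\geq\mu_W\equiv\frac{\sin(\bar\theta-\delta)}{2\Mi},\qquad \cos\delta=1-\frac{W}{\Mb}.
\label{eq:muW}
\end{equation}
For $W=\Delta M=0$ it reduces to $\Omega_H\leq\mu_V$. Bound bosons therefore cannot lift the hole back above threshold, however they are redistributed among modes.

\begin{table}[t!]
\centering
\begin{tabular}{lccccc}
Black hole & $M/M_\odot$ & $\chi$ & $\Mi/M$ & $\mu_A$ & $\mu_W$\\
\hline
Cygnus X-1 \cite{MJ} & 21.2 & 0.9985 & 0.7262 & 2.70 & 2.76\\
 & 23.4 & 0.9696 & 0.7889 & 1.65 & 2.01\\[3pt]
LMC X-1 \cite{Gou} & 10.91 & 0.92 & 0.8342 & 2.48 & 3.56\\
 & 12.45 & 0.85 & 0.8737 & 1.47 & 2.53\\[3pt]
GW241011 \cite{GW241011} & 19.6 & 0.78 & 0.9016 & 0.81 & 1.48\\
 & 23.2 & 0.69 & 0.9284 & 0.47 & 1.02\\
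\end{tabular}
\caption{\textbf{Lower limits on the boson mass.} The limits are in units of $10^{-12}$~eV and are rounded down. For each BH, the first row uses the reported values. The second, pessimistic, row uses the highest mass and the lowest spin within the quoted uncertainties. We take $\Delta M=0.02M$ for the X-ray binaries, $\Delta M=0$ for GW241011, and $W=10^{-3}\Mb$ in the last column. The PS interpretation of GW190521 \cite{CB21} requires $0.790$--$0.945$ in these units.}
\label{tab:limits}
\end{table}

Table~\ref{tab:limits} evaluates both bounds for three BHs. Each is old enough to have completed the first stage for all $\mu_V\geq10^{-13}$~eV in the range considered. The area bound alone excludes the boson of GW190521, separately for Cygnus X-1 and for LMC X-1, even with pessimistic parameters. For $\mu_V\leq9.45\times10^{-13}$~eV, the upper end of the interval in \cite{CB21}, no evolution of the cloud could leave these holes with spins above $0.89$ and $0.77$, respectively. The reported values are at least $0.9696$ and $0.92^{+0.05}_{-0.07}$.

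X-ray spins depend on disk models, so a test based only on GWs is desirable. The area bound for the primary of GW241011 falls just short of providing one, but the flux bound does. For the median parameters and $\mu_V=8.72\times10^{-13}$~eV, Eq.~(\ref{eq:flux}) requires $W\gtrsim0.45\,M_\odot$. This is kinetic energy, in addition to the rest mass of the bosons. For comparison, the binding energy of the whole cloud is about $0.01\,M_\odot$, and that of the binary at a GW frequency of 20~Hz is about $0.09\,M_\odot$. With pessimistic parameters and $\mu_V=9.45\times10^{-13}$~eV we still find $W\geq0.058\,M_\odot$. More than half of the orbital energy would then have to reach the horizon in the form of fast, co-rotating bosons. These comparisons are estimates, and we do not prove an upper limit on $W$. Results that use the flux bound are therefore stated for $W\leq10^{-3}\Mb$.

The boson mass in \cite{CB21,CB23} was inferred from head-on collisions, and other orbits could favour other values. We therefore bracket it without using waveforms. The stable PSs of this model have masses below $1.125/\mu_V$ \cite{CB21}. A binary of total mass $M_{\rm tot}$ thus requires
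\begin{equation}
\mu_V\leq\frac{2.25}{M_{\rm tot}}\simeq3.006\times10^{-10}\,\frac{M_\odot}{M_{\rm tot}}\ {\rm eV}.
\label{eq:upper}
\end{equation}
A much lighter boson cannot produce a BH at all. In the Newtonian limit, the potential of any bound configuration of the field satisfies
\begin{equation}
|\Phi|\leq(\mu_VM_{\rm tot})^2
\label{eq:phi}
\end{equation}
at every point and time. For $\mu_V<10^{-13}$~eV and $M_{\rm tot}\leq350\,M_\odot$ this gives $|\Phi|<0.07$, so the system never leaves the weak-field regime. Neither limit depends on the eccentricity, the mass ratio, the spin directions or the relative phase of the stars.

\begin{table}[t!]
\centering
\begin{tabular}{llcc}
Black hole & Later evolution & $\mu_V$ [$10^{-13}$ eV] & $M_{\rm tot}/M_\odot$\\
\hline
Cygnus X-1 & arbitrary & 1--16.5 & 185--350\\
LMC X-1 & arbitrary & 1--14.7 & 205--350\\
LMC X-1 & $W\leq10^{-3}\Mb$ & 1--25.3 & 120--350\\
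GW241011 & $W\leq10^{-3}\Mb$ & 1--10.2 & 295--350\\
\end{tabular}
\caption{\textbf{Excluded boson masses and Proca-star mergers.} We use the pessimistic rows of Table~\ref{tab:limits}. The last column gives the total masses for which a bound PS binary cannot form a BH with any allowed boson mass.}
\label{tab:excl}
\end{table}

Table~\ref{tab:excl} combines these limits. The area bound rules out BH formation by PS binaries of $185$--$350\,M_\odot$. This range contains the $90\%$ intervals of all four signals analysed in \cite{CB23}, namely GW190521, GW200220, GW190426 and S200114f, which together span $193$--$285\,M_\odot$.

The flux bound extends the range down to $120\,M_\odot$. This covers GW190521 at any distance up to that of the binary BH interpretation. Its remnant mass then lies between $126\,M_\odot$, the lower end for that interpretation, and $315\,M_\odot$, the upper end of the redshifted ringdown mass \cite{GW190521,CB21}. The corresponding $M_{\rm tot}$ is within $120$--$350\,M_\odot$ provided that the remnant keeps at least $90\%$ of the initial mass, as it does in the simulations of \cite{CB21}.\\

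{\it \textbf{Discussion.}} We have shown that the spin removed by superradiance can only partly be returned, and have found the optimal limit allowed by the area theorem. This closes the loophole that separated the complex boson of \cite{CB21} from the real bosons excluded in \cite{BLT,Aswathi25,GW241011}. Given the published spins, GW190521 was not a merger of free Proca stars of $8.7\times10^{-13}$~eV. The fits of \cite{CB21,CB23} remain valid as a demonstration of waveform degeneracy, but other orbits or phases cannot rescue their physical interpretation within the ranges of Table~\ref{tab:excl}.

Our excluded interval is narrower than those quoted for real fields, because we use only the first stage and allow the least favourable evolution after it. The derivations do not depend on the spin of the boson, except through the duration of that stage. They therefore also show which part of the existing limits on real scalars and vectors survives the reabsorption of a cloud.

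The limitations are as follows. First, we evaluate the bounds at the ends of published intervals, and do not assign a credible level from posterior samples. Second, some disk models give a low spin for Cygnus X-1 \cite{Zdz}. If both X-ray measurements are discarded, the exclusion rests on GW241011 and on the stated limit on $W$. It then still covers the boson mass inferred for GW190521, but not every orbit. A single merging BH of $20\,M_\odot$ with $\chi>0.82$, or of $10\,M_\odot$ with $\chi>0.66$, would exclude that boson through the area bound alone. Third, Eq.~(\ref{eq:phi}) is proved in the Newtonian limit, whose validity it confirms, and not in full general relativity.

Finally, interactions strong enough to interrupt the first stage would invalidate assumption (a). They are absent from the model fitted in \cite{CB21,CB23}. A bosonic-star explanation of GW190521 would have to include them, and to show that they leave the waveform intact.

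\section*{Supplementary Material}

\section{Horizon mechanics}

Throughout we abbreviate $\mu=\mu_V$ and $I=\Mi$, so that the horizon area is $16\pi I^2$. A Kerr BH with angular momentum $J=\chi M^2$ obeys $M^2=I^2+J^2/(4I^2)$ \cite{Christodoulou}. Setting $\chi=\sin2\theta$ with $0\leq\theta\leq\pi/4$ gives
\begin{equation}
I=M\cos\theta,\quad J=2IM\sin\theta,\quad \Omega_H=\frac{\sin\theta}{2I}.
\label{eq:kerr}
\end{equation}
In particular, $M\Omega_H\leq1/2$. As a function of $I$ and $M$, $\Omega_H=\sqrt{1-I^2/M^2}/(2I)$ decreases with $I$ and increases with $M$. The first law reads
\begin{equation}
dM=\Omega_H\,dJ+T(\theta)\,dI,\qquad T(\theta)=\frac{\cos2\theta}{\cos\theta},
\label{eq:first}
\end{equation}
where $T=2\cos\theta-1/\cos\theta$ decreases from $1$ to $0$ on $[0,\pi/4]$.

For $2\mu I\leq1/\sqrt2$ we define $\sin\theta_\mu=2\mu I$ and
\begin{equation}
g(I)=I\cos\theta_\mu=I\sqrt{1-4\mu^2I^2}.
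\end{equation}
Differentiating gives $g'(I)=T(\theta_\mu)\geq0$. Eq.~(\ref{eq:kerr}) yields the identity
\begin{equation}
M-\mu J-g(I)=M\left[1-\cos(\theta-\theta_\mu)\right].
\label{eq:id}
\end{equation}
Both sides vanish when $\Omega_H=\mu$, that is, when $\theta=\theta_\mu$.

A free complex field is a pair of real fields. Near a slowly evolving Kerr horizon we expand each of them in modes $\propto e^{-i\omega t+im\varphi}$ with $\omega>0$, where $m$ refers to the instantaneous spin axis. Different modes decouple in the averaged fluxes, and each carries energy and angular momentum in the ratio $\omega/m$ \cite{Bekenstein,BCP}. If $dN$ is the net number of bosons absorbed from a mode, the field contributes
\begin{equation}
dM=\sum\omega\,dN,\qquad dJ=\sum m\,dN .
\label{eq:modes}
\end{equation}
The Proca field obeys the null energy condition. Indeed, for null $\xi$, $T_{ab}\xi^a\xi^b$ is a positive combination of $|\xi^aF_{ab}|^2$ and $\mu^2|\xi^aA_a|^2$, and the covector $\xi^aF_{ab}$ has non-negative norm because it is orthogonal to $\xi$. Applied to the horizon generator, this gives for every mode
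\begin{equation}
(\omega-m\Omega_H)\,dN\geq0 .
\label{eq:sign}
\end{equation}
Any other flux through the horizon likewise satisfies $dM\geq\Omega_H\,dJ$.

\section{The first superradiant stage}

\subsection{Area created}

During the first stage $\Omega_H\geq\mu$, and the populated modes are bound, $0<\omega<\mu$. We use the standard adiabatic description, in which the horizon moves through Kerr states according to Eq.~(\ref{eq:modes}). Axisymmetric evolutions of the full Einstein-complex-Proca equations saturate smoothly at $\Omega_H=\omega<\mu$ \cite{EP}, and their end states are well described by a Kerr horizon inside the cloud \cite{HR17}.

Any mixture of bound modes is allowed. From Eq.~(\ref{eq:modes}),
\begin{equation}
d(M-\mu J)=\sum(\omega-m\mu)\,dN .
\end{equation}
If $m\geq1$, then $\omega<m\mu\leq m\Omega_H$, and Eq.~(\ref{eq:sign}) gives $dN\leq0$. If $m\leq0$, then $\omega-m\mu>0$ and $dN\geq0$. Every term is therefore non-negative. Accreted gas does not change this conclusion, since $dM\geq0$ and $dM\geq\Omega_HdJ$ imply $dM\geq\mu\,dJ$.

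Hence $M-\mu J$ does not decrease. At the end of the stage it equals $g(I_s)$ by Eq.~(\ref{eq:id}), where $I_s$ is the irreducible mass at that time. Using the Kerr bound $J_0\leq M_0^2$ at birth,
\begin{equation}
g(I_s)\geq M_0-\mu J_0\geq M_0(1-\mu M_0).
\label{eq:stage}
\end{equation}

\subsection{Duration}

The linear instability is the same for real and complex fields. With $\alpha=\mu M$, the dominant $m=1$ mode has $\omega\simeq\mu(1-\alpha^2/2)$. To leading order in $\alpha$, its occupation number grows at the rate \cite{BLT,Baumann}
\begin{equation}
\Gamma\simeq\frac{4\chi\alpha^7}{M}\left(1-\frac{\omega}{\Omega_H}\right).
\end{equation}
Since $\omega<\mu$ strictly, $\Omega_H$ crosses $\mu$ in a finite time. The cloud needs at most $J_0\lesssim10^{79}$ quanta, so about 200 e-folds suffice even for a vacuum seed. Away from threshold the stage lasts
\begin{equation}
\tau\simeq\frac{6\times10^4\,{\rm yr}}{\chi_0}\left(\frac{10\,M_\odot}{M_0}\right)^{6}\left(\frac{10^{-13}\,{\rm eV}}{\mu}\right)^{7}.
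\end{equation}
Assumption (b) implies $M_0\geq\Mb$ and $I_0\leq I$, and hence $\chi_0\geq\sin2\bar\theta$. We may therefore insert the observed parameters.

At $\mu=10^{-13}$~eV, and for the lowest quoted masses, $\tau$ is about $10^5$~yr for LMC X-1 and below $4\times10^3$~yr for the other two BHs. The X-ray binaries are millions of years old \cite{MJ,Orosz}, and the effect of their companions on this stage was examined in \cite{BLT}. For GW241011 we adopt $10^5$~yr of undisturbed evolution, as in \cite{GW241011}.

These holes can be born near threshold only if $\alpha\gtrsim0.1$. The last factor in $\Gamma$ then still exceeds roughly $\alpha^2/2$, and $\tau$ is at most of the order of a year. This margin is far larger than the relativistic corrections to $\Gamma$.

\section{Derivation of the area bound}

If $\Mb\leq I$, Eq.~(\ref{eq:area}) is trivial. Otherwise $I<\Mb\leq M\leq\sqrt2I$, so the pair $(I,\Mb)$ defines an auxiliary Kerr BH. We denote its parameters by $\bar\theta$, $\bar J$ and $\bar\Omega$.

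We first show that the inequalities
\begin{equation}
g(I)\geq\Mb(1-\mu\Mb)\geq0
\label{eq:key}
\end{equation}
imply $\mu\geq\mu_A$. Squaring the first of them gives
\begin{equation}
(\Mb^4+4I^4)\mu^2-2\Mb^3\mu+\Mb^2-I^2\leq0 .
\end{equation}
Since $\Mb^4+4I^4=[I^2+(\Mb-I)^2][I^2+(\Mb+I)^2]$, the roots of this quadratic are
\begin{equation}
\mu_\pm=\frac{\Mb\pm I}{I^2+(\Mb\pm I)^2}.
\end{equation}
Their difference is $\mu_+-\mu_-=2I(2I^2-\Mb^2)/(\Mb^4+4I^4)\geq0$. Hence $\mu\geq\mu_-=\mu_A$. There are now two cases.

\begin{enumerate}
\item \textbf{Case $\mu\geq\bar\Omega$:} For the trial value $\mu=\bar\Omega$, Eq.~(\ref{eq:id}) gives $g(I)=\Mb-\mu\bar J$. As $\bar J\leq\Mb^2$ and $\bar\Omega\Mb\leq1/2$, Eq.~(\ref{eq:key}) holds for this trial value. Thus $\bar\Omega\geq\mu_A$, and the true $\mu$ is at least as large.

\item \textbf{Case $\mu<\bar\Omega$:} By assumption (b), $I_0\leq I$ and $M_0\geq\Mb$. The monotonicity of $\Omega_H$ shows that the hole was born with $\Omega_H\geq\bar\Omega>\mu$. It therefore went through the first stage, and $\mu M_0<1/2$.

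The area theorem gives $I_s\leq I$. The function $g$ increases up to $I$, because $2\mu I<\sin\bar\theta\leq1/\sqrt2$. Also, $x(1-\mu x)$ increases for $\mu x\leq1/2$. Together with Eq.~(\ref{eq:stage}), these facts give
\begin{equation}
g(I)\geq g(I_s)\geq M_0(1-\mu M_0)\geq\Mb(1-\mu\Mb)>0 ,
\label{eq:chain}
\end{equation}
which is Eq.~(\ref{eq:key}).
\end{enumerate}

This proves Eq.~(\ref{eq:area}). The only facts used about the evolution after the first stage are $I\geq I_s$ and $M\leq M_0+\Delta M$.

To see that the bound is sharp, take $\Delta M=0$, $\mu M_0<1/2$ and $J_0=M_0^2$. Let the hole emit only $m=1$ quanta with $\omega\to\mu$, so that $M-\mu J$ is constant. Then return the extracted energy at constant area. Every step in Eq.~(\ref{eq:chain}) becomes an equality, and $\mu=\mu_A$.

For a given $\mu$ with $\bar\alpha=\mu\Mb<1/2$, the bound can be solved for the spin:
\begin{equation}
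\chi\leq2\sqrt{y(1-y)},\quad
y=\frac{2(1-\bar\alpha)^2\,(\Mb/M)^2}{1+\sqrt{1-16\bar\alpha^2(1-\bar\alpha)^2}} ,
\label{eq:ceiling}
\end{equation}
provided that $y\geq1/2$. The spin ceilings in the main text follow from this expression.

\section{Derivation of the flux bound}

We start the clock at the end of the first stage, or at birth if the hole was born with $\Omega_H\leq\mu$. Let $\Delta M(t)$ be the accumulated inflow of energy in forms other than bosons, so that $d\Delta M\geq0$. At each time we define the auxiliary BH from $I$ and $\Mb=M-\Delta M$, setting $\bar\Omega=0$ if $\Mb\leq I$.

Initially $\bar\Omega\leq\mu$. If this also holds at the time of observation, then $\mu\geq\sin\bar\theta/(2I)\geq\mu_W$ and there is nothing to prove. Otherwise, let $t_1$ be the last time at which $\bar\Omega=\mu$. After $t_1$,
\begin{equation}
\theta_\mu<\bar\theta\leq\theta,\qquad \mu<\bar\Omega\leq\Omega_H .
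\label{eq:order}
\end{equation}

Consider $F=\Mb-\mu\bar J-g(I)$, which vanishes at $t_1$, and set $p=1-\mu/\bar\Omega>0$. The first law for the auxiliary BH and the relation $g'=T(\theta_\mu)$ give
\begin{equation}
dF=p\,d\Mb-\left[T(\theta_\mu)-(1-p)\,T(\bar\theta)\right]dI .
\end{equation}
Since $T$ is decreasing, Eq.~(\ref{eq:order}) shows that the bracket is at least $p\,T(\bar\theta)\geq p\,T(\theta)$. Using $dI\geq0$, and then the first law for the true BH,
\begin{equation}
dF\leq p\left[d\Mb-T(\theta)\,dI\right]=p\left[\Omega_H\,dJ-d\Delta M\right].
\end{equation}
Fluxes other than bosons contribute at most $d\Delta M$ to $\Omega_HdJ$. What remains is
\begin{equation}
dF\leq p\,\Omega_H\sum m\,dN .
\end{equation}

By Eq.~(\ref{eq:sign}), modes with $m<0$ have $dN\geq0$. A term in the sum can thus be positive only if $m\geq1$ and $dN>0$. This in turn requires $\omega\geq m\Omega_H>\mu$, so the bosons are unbound. Eq.~(\ref{eq:order}) gives $p\,\Omega_H\leq\Omega_H-\mu$, and for these terms
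\begin{equation}
p\,\Omega_H\,m\leq m(\Omega_H-\mu)\leq\omega-m\mu\leq\omega-\mu .
\end{equation}
Hence $dF\leq dW$. Integrating from $t_1$ and applying Eq.~(\ref{eq:id}) to the auxiliary BH proves Eq.~(\ref{eq:flux}). That inequality says $\bar\theta-\theta_\mu\leq\delta$, which is Eq.~(\ref{eq:muW}).

\section{Weak-field bound for stars and clouds}

In the non-relativistic limit the Proca field is described by a multi-component wavefunction $\psi$, with mass density $|\psi|^2$, that obeys the Schr\"odinger-Poisson equations \cite{JainAmin}. Let $\Phi$ be the potential generated by $\psi$, and allow a central point mass $M_H\geq0$. The mass, kinetic energy and total energy of the field are
\begin{align}
M_c&=\int|\psi|^2,\qquad K=\frac{1}{2\mu^2}\int|\nabla\psi|^2,\nonumber\\
E&=K-M_H\int\frac{|\psi|^2}{r}+\frac12\int\Phi|\psi|^2 .
\end{align}
A bound configuration has $E\leq0$, a condition that radiative losses preserve.

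We use the Coulomb uncertainty inequality \cite{Lieb}. For the distance $r$ from any point, $\nabla\cdot\hat r=2/r$. Integration by parts and the Cauchy-Schwarz inequality then give
\begin{equation}
\int\frac{|\psi|^2}{r}=-{\rm Re}\int\psi^\dagger\partial_r\psi\leq\mu\sqrt{2M_cK}\equiv P .
\end{equation}
In particular, $|\Phi|\leq P$ everywhere. The condition $E\leq0$ now implies $K\leq(M_H+M_c/2)P$. Inserting this into $P^2=2\mu^2M_cK$ yields
\begin{equation}
|\Phi|\leq P\leq\mu^2M_c\,(2M_H+M_c).
\label{eq:P}
\end{equation}

For a PS binary, $M_H=0$ and $M_c=M_{\rm tot}$, which gives Eq.~(\ref{eq:phi}). The mean square velocity $2K/M_c$ obeys the same bound. For $\mu<10^{-13}$~eV and $M_{\rm tot}\leq350\,M_\odot$ we have $\mu M_{\rm tot}<0.27$. Both expansion parameters of the Newtonian limit then stay below $0.07$, far from the values needed to form a horizon.

For a superradiant cloud, $M_c\lesssim0.1M_0$ \cite{EP,HRS}, and Eq.~(\ref{eq:P}) gives $|\Phi|\lesssim0.2(\mu M_0)^2$. At the boson mass of GW190521, $\mu M_0\lesssim0.2$ for our three BHs, so that $|\Phi|<0.01$. This supports assumption (c).

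\section{Observational inputs}

\begin{enumerate}
\item \textbf{Cygnus X-1:} Ref.~\cite{MJ} finds $M=21.2\pm2.2\,M_\odot$ ($68\%$) and $\chi>0.9985$. The spin drops to $0.9696$ if it is misaligned by $15^\circ$. Our allowance $\Delta M=0.02M$ corresponds to accretion at half the Eddington rate of $2\times10^{-7}M_\odot\,{\rm yr}^{-1}$ for the whole 4~Myr lifetime of the donor. The source now shines at a few per cent of the Eddington luminosity.

\item \textbf{LMC X-1:} Ref.~\cite{Gou} gives $M=10.91\pm1.54\,M_\odot$ and $\chi=0.92^{+0.05}_{-0.07}$ ($1\sigma$), with a luminosity of $2.2\times10^{38}\,{\rm erg\,s^{-1}}$. For a radiative efficiency of at least $0.1$, this adds less than $0.18\,M_\odot$ in the 5~Myr age of the system \cite{Orosz}, again within $0.02M$. For both X-ray binaries we assume that there was no episode of strongly super-Eddington growth.

\item \textbf{GW241011:} Ref.~\cite{GW241011} reports $M=19.6^{+3.6}_{-2.5}\,M_\odot$ and $\chi=0.78\pm0.09$ ($90\%$) for the primary, with a companion of $5.9\,M_\odot$. We neglect accretion, as is done there. The energies quoted in the main text are the Newtonian values $\alpha^2M_c/2$ for the cloud and $\tfrac12M_1M_2[\pi(M_1+M_2)f]^{2/3}/(M_1+M_2)$ for the orbit, at $f=20$~Hz.
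\end{enumerate}

At fixed $\Delta M/M$ and $W/\Mb$, both $\mu_A$ and $\mu_W$ increase with $\chi$ and scale as $1/M$. The pessimistic rows of Table~\ref{tab:limits} are therefore the minima over the quoted ranges.

As an example, the pessimistic row for Cygnus X-1 has $I/M=0.7889$ and $(\Mb-I)/M=0.1911$. This gives $\mu_AM=0.1911/(0.6223+0.0365)=0.290$. For $M=23.4\,M_\odot$ it corresponds to $\mu_A=1.656\times10^{-12}$~eV.

\end{document}
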